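\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill$\diamond$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{stat}{Statement}
\newtheorem{lemm}{Lemma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}
\sloppy
\title{On $\Omega$-stable 2-diffeomorphisms and the limits of their topological classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Complete invariants of topological conjugacy are known for structurally stable surface
diffeomorphisms and for several classes of $\Omega$-stable diffeomorphisms with finitely many
moduli. We prove that on no closed surface can they be extended to all $\Omega$-stable
diffeomorphisms. We show that (i) conjugacy of $\Omega$-stable $C^\infty$-diffeomorphisms with a
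finite non-wandering set is not a Borel relation; (ii) such diffeomorphisms cannot be classified
by countable structures, in particular by a finite or countable list of moduli, even if they have
only one orbit of tangency and this tangency is quadratic; (iii) among $\Omega$-stable
diffeomorphisms with a zero-dimensional non-wandering set, the structurally stable ones form, up
to a meagre set, the largest Baire set that admits such a classification.
\end{abstract}

Bibliography: 21 names.

\section{Introduction and formulation of the results}

Let $M^2$ be a closed connected surface with a Riemannian distance $d$. We write $f\sim f'$ if
$hf=f'h$ for some homeomorphism $h$ of $M^2$. A diffeomorphism is $\Omega$-stable exactly when it
satisfies Axiom A and has no cycles \cite{Sm70,Pa88}. It is structurally stable exactly when, in
addition, all stable and unstable manifolds are transverse \cite{Ro76,Ma88}. Both notions refer
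to $C^1$-perturbations.

Structurally stable diffeomorphisms fall into countably many conjugacy classes. On surfaces,
invariants for them were found by V.~Grines, C.~Bonatti, R.~Langevin and others (see
\cite{Gr97,BoLa}). J.~Palis \cite{Pa78} discovered that a tangency produces numerical invariants,
called moduli. W.~de~Melo and S.~van~Strien \cite{MeSt} determined which $\Omega$-stable surface
diffeomorphisms have only finitely many moduli. For subclasses of these, complete invariants were
constructed by T.~Mitryakova and O.~Pochinka \cite{MiPo} and by V.~Grines, O.~Pochinka and
S.~van~Strien \cite{GPS}. The declared aim of \cite{GPS} is a topological classification of all
$\Omega$-stable diffeomorphisms of a surface. We show that this aim cannot be attained.

It has long been known that finitely many moduli do not suffice in general \cite{RoWi,MeSt}. This
does not rule out a classification, because a complete invariant could be an infinite sequence of
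numbers or an infinite combinatorial scheme. The following standard notion covers invariants of
both kinds (see \cite{Hj,Gao}).

\begin{defi}[Classification by countable structures]
A set $\mathcal C$ of diffeomorphisms is {\em classifiable by countable structures} if there is a
Borel map assigning to each $f\in\mathcal C$ a graph with vertex set $\mathbb N$, such that
$f\sim f'$ if and only if their graphs are isomorphic.
\end{defi}

Sequences of real numbers, countable groups with automorphisms, and countable graphs labelled by
real numbers can all be encoded by graphs. A different requirement on a classification is that
conjugacy can be tested by countably many limiting operations. This means that
$\{(f,f'):f\sim f'\}$ is a Borel set.

For arbitrary diffeomorphisms both requirements fail. M.~Foreman and A.~Gorodetski \cite{FoGo}
excluded complete numerical invariants in dimension at least two. They proved that conjugacy is
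not Borel in dimension at least five, and announced this in all dimensions. B.~Peng \cite{Pe}
excluded classification by countable structures in dimension at least two. The surface examples in
these papers store their information in non-hyperbolic periodic points. The complexity of
conjugacy for Axiom A systems is posed as a question of Foreman in \cite[Section 1.1]{Bu}. For an
$\Omega$-stable diffeomorphism the dynamics on the non-wandering set has only countably many
topological types, so any obstruction must come from wandering orbits.

\begin{theo}[Conjugacy is not Borel]\label{th1}
For every closed surface $M^2$ there is a continuous map $L\mapsto f_L$ from the space of linear
orders on $\mathbb N$ to $\Diff^\infty(M^2)$ such that each $f_L$ is $\Omega$-stable with a finite
non-wandering set, and $f_L\sim f_{L'}$ if and only if $L$ and $L'$ are isomorphic.

Consequently conjugacy of such diffeomorphisms is not a Borel relation, and it is at least as
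complicated as isomorphism of countable graphs.
\end{theo}

The last sentence follows from the first and the next result.

\begin{stat}[\cite{FrSt}]
Isomorphism of countable graphs is Borel reducible to isomorphism of linear orders on
$\mathbb N$. The latter relation is not Borel.
\end{stat}

The diffeomorphisms $f_L$ have a saddle connection. An obstruction of the other kind appears with
the least possible degeneracy.

\begin{theo}[One quadratic tangency]\label{th2}
On every closed surface, consider the $\Omega$-stable $C^\infty$-diffeomorphisms that have a
finite non-wandering set and exactly one orbit of non-transverse intersection, which is a quadratic
tangency. This set is not classifiable by countable structures.
\end{theo}

Our examples satisfy four of the five conditions in the criterion of \cite{MeSt} for finitely many
moduli (see \cite[Statement 1]{GPS}). They violate only condition (4), which forbids stable and
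unstable manifolds to accumulate on a tangency from the same side.

One could still hope to classify a generic $\Omega$-stable diffeomorphism. For $2\le r\le\infty$
let $\mathcal Z^r\subset\Diff^r(M^2)$ be the open set of $\Omega$-stable diffeomorphisms whose
non-wandering set is zero-dimensional. Let $\mathcal S^r\subset\mathcal Z^r$ be the open subset of
structurally stable ones.

\begin{theo}[A dichotomy]\label{th3}
Let $\mathcal C\subset\mathcal Z^r$ have the Baire property. Then $\mathcal C$ becomes
classifiable by countable structures after the removal of a meagre set if and only if
$\mathcal C\setminus\mathcal S^r$ is meagre.
\end{theo}

The set $\mathcal Z^r\setminus\mathcal S^r$ has non-empty interior on every surface. This is
Newhouse's persistence of tangencies \cite{Ne}, \cite[Chapter 4]{PaTa}, applied to two thick
horseshoes at different levels of a filtration. So no residual set of $\Omega$-stable
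diffeomorphisms of $M^2$ is classifiable by countable structures.

Theorems \ref{th2} and \ref{th3} use G.~Hjorth's theory of turbulence in the following form. Here
$c_0$ is the set of real sequences tending to zero.

\begin{stat}[\cite{Hj}, Chapter 3; \cite{Gao}, Chapter 10]\label{hj}
Let $\Gamma$ be a Borel map from $\mathbb R^{\mathbb N}$ to the graphs on $\mathbb N$ such that
$\Gamma(x)\cong\Gamma(x')$ whenever $x-x'\in c_0$. Then $\Gamma$ sends a comeagre set into a
single isomorphism class.
\end{stat}

Several ingredients come from earlier work. The comparison of two saddles through a one-sided
tangency (Step 2 of Section \ref{s3}) is the argument of Palis \cite{Pa78} and de Melo \cite{Me}.
The encoding of linear orders by maps of an interval is due to Hjorth \cite{Hj}. The relation of
equality modulo $c_0$ was applied to diffeomorphisms by Peng \cite{Pe}. We do not determine the
exact Borel complexity of conjugacy, and Theorem \ref{th3} does not cover one-dimensional basic
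sets.

\section{Descriptions of two model diffeomorphisms}\label{s2}

We denote by $\Omega^0$ and $\Omega^2$ the sets of sinks and of sources of a diffeomorphism.

\subsection{A chain of four saddles}

Start with a disc carrying a vector field that has one source and points outwards on the boundary.
Join it to another such disc by a 1-handle containing a linear saddle, with one stable separatrix
coming from each disc. The result is again a disc with an outward field, and the place of
attachment is arbitrary. Do this four times. Each time after the first, make a stable separatrix
of the new saddle coincide with a chosen unstable separatrix of the previous one. Then complete
the disc to $M^2$ by further 1-handles and a sink, creating no more saddle connections.

We obtain a flow with finite hyperbolic chain recurrent set, with saddles
$\sigma_1,\dots,\sigma_4$, and with connections $\gamma_i$ from $\sigma_i$ to $\sigma_{i+1}$. We
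take charts at these saddles in which the time-one map is
$$(x_i,y_i)\mapsto(e^{c_i}x_i,\,e^{-c_i}y_i),\qquad c_1=c_4=1,\quad c_2=c_3=2.$$
Choose the signs so that $\gamma_i$ is the positive $y_{i+1}$-semiaxis, and the side $y_i>0$ of
$\gamma_i$ is the side $x_{i+1}>0$. The connections $\gamma_1,\gamma_2$ are the positive $x_1$-
and $x_2$-semiaxes. The connection $\gamma_3$ can be either $x_3$-semiaxis.

We modify the time-one map in thin neighbourhoods of compact arcs of the $\gamma_i$. A small change
of the flow breaks $\gamma_i$ to a chosen side, so that the two separatrices become parallel
segments in a flow box of time length less than one. Composing the time-one map with a
diffeomorphism supported in this box, we push a finger of one separatrix onto the other or across
it. At the points of contact the germ of this diffeomorphism is arbitrary, subject to orientation.
So we can prescribe there the change of coordinates between the two charts.

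No orbit returns to such a flow box. Hence the chain recurrent set does not change and the new
diffeomorphism is $\Omega$-stable. Its linear chart at $\sigma_i$ extends along orbits to an
invariant neighbourhood $N_i=\{|x_iy_i|<\nu\}$ of $W^s_{\sigma_i}\cup W^u_{\sigma_i}$, and we
always use these extended charts. The separatrices of the remaining saddles stay away from the
modifications and play no role.

\subsection{A diffeomorphism with a saddle connection}\label{mA}

Take $\gamma_3$ on the negative $x_3$-semiaxis. Break $\gamma_1$ and $\gamma_3$, and keep
$\gamma=\gamma_2$. We obtain a diffeomorphism $f$ with the following properties.

\begin{enumerate}
\item[(A1)] $W^u_{\sigma_1}\cap W^s_{\sigma_2}$ is the orbit of the point $a^+$ with
$(x_2,y_2)=(0,1)$. Near $a^+$ we have $x_1=1/y_2$ and $y_1=x_2-(y_2-1)^2$.
\item[(A2)] $W^u_{\sigma_2}\cap W^s_{\sigma_3}=\gamma$, and $y_3=1/x_2$ on $\gamma$. Near the arc
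$\{\frac18\le\ln x_2\le\frac{15}8\}$ of $\gamma$ we have $(x_3,y_3)=(y_2,1/x_2)$.
\item[(A3)] $W^u_{\sigma_3}\cap W^s_{\sigma_4}$ is the orbit of the point $a^-$ with
$(x_3,y_3)=(-1,0)$. Near $a^-$ we have $y_4=-1/x_3$ and $x_4=y_3-(x_3+1)^2$.
\item[(A4)] There are no other heteroclinic orbits. The quadrant $\{x_2>0,y_2>0\}$ of $N_2$ lies
in the basin of a sink. The quadrant $\{x_3<0,y_3>0\}$ of $N_3$ lies in the basin of a source.
\end{enumerate}

Property (A2) is obtained by a modification in a thin flow box which preserves $\gamma$ pointwise.
For (A4), observe that the first quadrant follows $\gamma$ on the side $x_3>0$. It then follows
the positive $x_3$-semiaxis, which ends at a sink. Apart from the orbit of $a^+$, the modified
separatrix of $\sigma_1$ lies in this quadrant. The other half of (A4) is symmetric. Indeed,
replacing $f$ by $f^{-1}$ and $(x_1,y_1,x_2,y_2)$ by $(y_4,x_4,y_3,-x_3)$ interchanges (A1) with
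(A3), and the two quadrants with each other. We call this substitution {\em time reversal}.

\subsection{A diffeomorphism with a sequence of tangencies}\label{mB}

Now take $\gamma_3$ on the positive $x_3$-semiaxis and break all three connections. We obtain a
diffeomorphism $g_0$ with the following properties.

\begin{enumerate}
\item[(B1)] $W^u_{\sigma_1}$ crosses $W^s_{\sigma_2}$ along two orbits. Near two points of these
orbits it is given by $y_2=1$ and $y_2=e^{1/2}$.
\item[(B2)] $W^u_{\sigma_2}\cap W^s_{\sigma_3}$ is the orbit of the point $a_0$ with
$(x_2,y_2)=(1,0)$. Near $a_0$ we have $x_3=y_2+(x_2-1)^2$ and $y_3=1/x_2$.
\item[(B3)] $W^s_{\sigma_4}$ crosses $W^u_{\sigma_3}$ along two orbits. Near two points of these
orbits it is given by $x_3=1$ and $x_3=e$.
\end{enumerate}

In a small neighbourhood of $a_0$ the unstable manifolds of saddles are the lines $y_2=c$ with
$c\in\{0,\,e^{-2n},\,e^{1/2-2n}\}$. The stable manifolds of saddles are the parabolas
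$y_2=c-(x_2-1)^2$ with $c\in\{0,\,e^{-2n},\,e^{1-2n}\}$. Here $n$ runs over large integers. So the
tangencies near $a_0$ are $a_0$ itself and the points $a_n=(1,e^{-2n})$. By the Kupka--Smale
argument, a small perturbation supported away from the orbit of a neighbourhood of $a_0$ makes all
other intersections transverse. We assume that this has been done.

\section{A proof of the non-Borelness theorem}\label{s3}

{\bf Proof of Theorem \ref{th1}}

\medskip
\begin{demo}
Let $f$ be the diffeomorphism of Section \ref{mA}. Put $t=\ln x_2$, so that $f$ acts on $\gamma$
by $t\mapsto t+2$. Put $T(t)=t+1$ and $J=[\frac14,\frac34]$.

{\bf Step 1. The family.} For a linear order $L$ on $\mathbb N=\{1,2,\dots\}$, let $I_n(L)$ be the
open interval of length $2^{-n-1}$ with left end $\frac14+\sum_{i<_Ln}2^{-i-1}$. These intervals
are disjoint and ordered like $L$, and their union is dense in $J$. Fix a smooth function that is
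positive on $(0,1)$ and zero elsewhere, and let $\beta_n$ be its affine rescaling to $I_n(L)$.
Then $v_L=\sum_n2^{-n^2}\beta_n$ is smooth and depends continuously on $L$.

Let $m$ be a large integer. All conditions imposed on it below depend on $f$ only. Let $\chi$ be a
smooth function equal to $1$ near $0$ and supported in $(-e^{-2m},e^{-2m})$. Let $\xi_L$ be the
time-one map of the field $\chi(y_2)v_L(t)\,\partial/\partial t$, and set
$$f_L=f\xi_L.$$
The map $\xi_L$ is supported in a thin flow box and preserves $\gamma$ and its two sides. So $f_L$
is $\Omega$-stable, has the same non-wandering set as $f$, and satisfies (A1), (A3) and (A4).

In the charts of $f_L$, the coordinates $t=\ln x_2$ and $-\ln y_3$ on $\gamma$ are related by
$-\ln y_3=\Psi_L(t)$. Here $\Psi_L$ commutes with $T^2$, and on $[0,2]$ it is the time-one map of
$v_L$. In particular $\Psi_L$ is the identity on $[1,2]$.

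{\bf Step 2. The restriction imposed by a tangency.} Suppose that $hf_L=f_{L'}h$. The saddles
$\sigma_i$ are the only ones with heteroclinic orbits, and these orbits order them linearly. So
$h$ fixes each $\sigma_i$ and preserves $\gamma$. Let $k$ be the restriction of $h$ to $\gamma$ in
the coordinate $t$. It commutes with $T^2$, and hence is increasing. We claim that $k$ commutes
with $T$.

Composing $h$ with a power of $f_{L'}$, which does not affect the claim, we may assume that
$h(a^+)=a^+$. Let $H$ be the restriction of $h$ to $W^u_{\sigma_2}$ in the coordinate $x_2$. Let
$G$ be its restriction to $W^s_{\sigma_1}$ in the coordinate $y_1$. For $u\in\mathbb R$ let $z_n$
be the point with $(x_2,y_2)=(e^{-2n}u,1)$. By (A1), $f_L^n(z_n)$ tends to the point $x_2=u$ of
$W^u_{\sigma_2}$, and $f_L^{-2n}(z_n)$ tends to the point $y_1=u$ of $W^s_{\sigma_1}$. Therefore
$$e^{2n}x_2(h(z_n))\to H(u),\qquad e^{2n}y_1(h(z_n))\to G(u).$$
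The points $h(z_n)$ tend to $a^+$, and $y_1\le x_2$ near $a^+$. Thus $G\le H$.

The map $H$ is increasing and fixes $0$. So $G(u)<0$ for $u<0$, and $G$ is increasing too. The
same argument for $h^{-1}$ gives $G^{-1}\le H^{-1}$, whence $G=H$. Since $G$ commutes with
multiplication by $e^{-1}$, the claim follows.

{\bf Step 3. Conjugacy implies isomorphism.} By time reversal, $\Psi_{L'}k\Psi_L^{-1}$ also
commutes with $T$. Hence $k$ conjugates $\Phi_L=T^{-1}\Psi_L^{-1}T\Psi_L$ to $\Phi_{L'}$.

The components of $\{\Phi_L(t)>t\}$ are the intervals $I_n(L)+2j$ with $j\in\mathbb Z$. The
components of $\{\Phi_L(t)<t\}$ are the intervals $I_n(L)+2j+1$. Two components of the first set
have the same $j$ exactly when no component of the second set lies between them. So for some $j$
the map $k$ takes the family $\{I_n(L)\}$ onto the family $\{I_n(L')+2j\}$, preserving order.
Thus $L\cong L'$.

{\bf Step 4. A conjugacy off two invariant manifolds.} From now on suppose that $L\cong L'$. On
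each $I_n(L)$ the flow of $v_L$ is conjugate to the translation flow on $\mathbb R$. An
isomorphism of the orders therefore gives an increasing homeomorphism $k$ of $J$ which conjugates
the flow of $v_L$ to that of $v_{L'}$. Extend $k$ to $[0,1]$ by the identity, and then to
$\mathbb R$ so that it commutes with $T$. For $0\le\theta\le1$ set
$$H_\theta(x)=\exp\bigl((1-\theta)\ln x+\theta k(\ln x)\bigr)\quad\text{for }x>0,\qquad
H_\theta(x)=x\quad\text{for }x\le0.$$
These homeomorphisms commute with multiplication by $e$ and fix its integer powers. Write $H=H_1$
and $c=e^{2-2m}$. Let $H^c$ equal $H$ on $(-\infty,c]$ and the identity on $[c,\infty)$. Fix an
even continuous function $\theta:\mathbb R\to[0,1]$ with $\theta(u)=1$ for $|u|\le e^{1/4}$ and
$\theta(u)=0$ for $|u|\ge e^{3/4}$.

In this step the charts are those of $f$. On the rectangle
$R=\{-2m\le\ln x_2\le2-2m,\ |y_2|\le e^{3/4}\}$ define
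$$A(x_2,y_2)=(H_{\theta(y_2)}(x_2),\,y_2).$$
Extend $A$ to the orbit of $R$ so that it commutes with $f$, and by the identity elsewhere. Then
\begin{equation}\label{eA}
A(x_2,y_2)=(H^c(x_2),y_2)\qquad\text{for }|\ln y_2|<\tfrac14 .
\end{equation}
By (A2), the map $A$ has the same form after time reversal. One only replaces $H_\theta(x)$ by
$1/H_\theta(1/x)$ for $x>0$, and $c$ by $e^{-2m}$.

For large $m$, the iterates of $R$ accumulate only on
$W^s_{\sigma_1}\cup W^s_{\sigma_2}\cup W^u_{\sigma_3}\cup W^u_{\sigma_4}\cup\Omega^0\cup\Omega^2$.
The map $A$ preserves $y_2$ and changes $x_2$ by a bounded factor, so it is continuous at the
points of $W^s_{\sigma_2}$. In the same way it is continuous at the points of $W^u_{\sigma_3}$.
Hence $A$ is a homeomorphism of
$$X=M^2\setminus(W^s_{\sigma_1}\cup W^u_{\sigma_4}\cup\Omega^0\cup\Omega^2).$$
On $J\times[-e^{-2m},e^{-2m}]$ we have $A(t,y_2)=(k(t),y_2)$. So $A\xi_LA^{-1}=\xi_{L'}$, and
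$Af_L=f_{L'}A$.

{\bf Step 5. A correction along $W^u_{\sigma_1}$.} We now use the charts of $f_L$. Set
$$V=(W^u_{\sigma_1}\cup W^u_{\Omega^2})\setminus(W^s_{\sigma_1}\cup\Omega^2).$$
This is the basin of the repeller $W^s_{\sigma_1}\cup\Omega^2$ with the repeller removed, so $f_L$
acts on it freely and properly. On $\{1-2m\le\ln y_1\le2-2m,\ |x_1|\le e^{3/4}\}$ define
$$K(x_1,y_1)=(x_1,\,H_{\theta(x_1)}(y_1)).$$
Extend $K$ along the orbits of $f_L$, and by the identity elsewhere. This gives a homeomorphism of
$V$ commuting with $f_L$. For $|\ln x_1|<\frac14$ it is $(x_1,y_1)\mapsto(x_1,H^c(y_1))$.

Near $a^+$ write $x=x_2$, $\eta=y_2-1$ and $s=y_1=x-\eta^2$. Fix a rectangle
$Q=\{|\eta|\le\eta_0,\ |x|\le2\eta_0^2\}\subset N_1\cap N_2$ on which the formulas of (A1) hold
and $|\ln y_2|<\frac14$. Its iterates are disjoint. Let $\kappa:\mathbb R\to[0,1]$ be smooth, with
$\kappa=1$ for $|\eta|\le\eta_0/2$ and $\kappa=0$ for $|\eta|\ge3\eta_0/4$. Take $m$ so large that
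$c<\eta_0^2/16$ and $c\max|\kappa'|<\eta_0$.

Define a map $P:Q\to Q$, $(x,\eta)\mapsto(x',\eta')$, which preserves the sign of $\eta$. With
$s'=x'-\eta'^2$, it is given by
$$
\begin{array}{lll}
x'=H(x), & s'=H(s) & \text{on } Z_0=\{0\le s\le x\le c\},\\
x'=H(x), & \eta'^2=\eta^2+\kappa(\eta)(H(x)-x) & \text{on } Z_1=\{s\le0\le x\le c\},\\
s'=H(s), & \eta'^2=\eta^2-\kappa(\eta)(H(s)-s) & \text{on } Z_2=\{0\le s\le c\le x\},
\end{array}
$$
and by the identity elsewhere. Where $\kappa=1$, all these formulas say that $x'=H^c(x)$ and
$s'=H^c(s)$. This is a homeomorphism, because $(x,s)$ identifies each half-plane $\pm\eta\ge0$
with $\{s\le x\}$. Where $\kappa\ne1$, the sets $Z_1$ and $Z_2$ are disjoint strips. On them
$\eta'$ is strictly monotone in $\eta$ along the curves $x=\mathrm{const}$ and $s=\mathrm{const}$
respectively. So $P$ is a homeomorphism of $Q$.

By (\ref{eA}), the map $E=A^{-1}P$ is a homeomorphism of $Q$ which coincides with $K$ near
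$\partial Q$. Let $C^+$ be equal to $E$ on $Q$, extend it to the orbit of $Q$ so that it commutes
with $f_L$, and let it equal $K$ on the rest of $V$. Then $C^+$ is a homeomorphism of $V$
commuting with $f_L$.

{\bf Step 6. The map $AC^+$ extends to $W^s_{\sigma_1}$.} Let $F\subset W^u_{\sigma_1}$ be the
fundamental domain $\{|\ln|x_1||\le\frac12\}$, and let $F'=F\setminus\mathrm{int}\,Q$. By (A4),
the compact set $F'$ lies in the basins of sinks of $f$. So the closure of its orbit misses the
arc $0\le t\le2$ of $\gamma$. The rectangle $f^m(R)$ shrinks to this arc as $m\to\infty$. Hence
$F'$ has a neighbourhood $F''$, independent of $m$ and contained in the basins of sinks, whose
orbit misses $f^m(R)$ for all large $m$. On $F''$ the map $A$ is the identity.

Thus near $F$ the map $AC^+$ equals $P$ inside $Q$ and $K$ outside $Q$. In both cases, at points
close enough to $F$, it replaces $y_1$ by $H(y_1)$ and changes $x_1$ by a bounded factor. The map
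$AC^+$ conjugates $f_L$ to $f_{L'}$, and $H$ commutes with multiplication by $e$. So the same
description holds at all points with $x_1\ne0$ and $|x_1y_1|$ small. Therefore $AC^+$ extends
continuously to $W^s_{\sigma_1}$ by $(0,y_1)\mapsto(0,H(y_1))$.

{\bf Step 7. The map $C^+$ extends by the identity.} For large $m$, the support of $C^+$ lies in
the orbit of a compact set $Y\subset Z_0\cup Z_1\cup Z_2\cup F''$. We claim that
\begin{equation}\label{eC}
\sup_{z\in Y}d\bigl(f_L^jC^+(z),f_L^j(z)\bigr)\to0\qquad\text{as }j\to+\infty .
\end{equation}
On the segment $Q\cap\{x=0\}$ the map $C^+$ is the identity. By (A4), every other point $z\in Y$
lies in the basin of a sink, and $C^+(z)$ lies in the same basin. So the convergence in (\ref{eC})
is uniform outside any neighbourhood of this segment. It remains to show that, for $z\in Q$ with
$x\to0^+$, the forward orbits of $z$ and $C^+(z)$ become uniformly close.

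These two points have the same coordinate $x_2$, and the ratio of their coordinates $y_2$ tends to
$1$. Both properties persist under iteration. So the orbits are close until they arrive near the
arc $0\le t\le2$ of $\gamma$. Near this arc the change from the chart at $\sigma_2$ to the chart
at $\sigma_3$ is a diffeomorphism taking $\{y_2=0\}$ to $\{x_3=0\}$. Hence the ratios of the
coordinates $x_3$, and of the coordinates $y_3$, also tend to $1$. So the orbits remain close
until they arrive near a fundamental domain of the positive $x_3$-semiaxis. That domain is a
compact subset of the basin of a sink, where the forward iterates are equicontinuous. This proves
(\ref{eC}).

The backward iterates of $Y$ accumulate only on $W^s_{\sigma_1}\cup\Omega^2$. By (\ref{eC}), the
map $C^+$, extended by the identity, is therefore a homeomorphism of
$M^2\setminus(W^s_{\sigma_1}\cup\Omega^2)$. By Step 6 and invariance of domain, $AC^+$ extends to
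a homeomorphism of $X\cup W^s_{\sigma_1}$.

{\bf Step 8. The conjugacy.} Apply Steps 5--7, with time reversed, to the conjugacy $A^{-1}$
between $f_{L'}^{-1}$ and $f_L^{-1}$. We get a homeomorphism $C^-$ of
$M^2\setminus(W^u_{\sigma_4}\cup\Omega^0)$ which commutes with $f_{L'}$ and is the identity on
$W^s_{\sigma_1}$, such that $C^-A$ extends to a homeomorphism of $X\cup W^u_{\sigma_4}$. Set
$$h=C^-(AC^+)=(C^-A)C^+ .$$
The first expression extends $h$ to $W^s_{\sigma_1}$, and the second extends it to
$W^u_{\sigma_4}$. So $h$ is a homeomorphism of $M^2\setminus(\Omega^0\cup\Omega^2)$ with
$hf_L=f_{L'}h$. A homeomorphism of a closed surface with finitely many punctures extends to the
punctures. Hence $f_L\sim f_{L'}$.
\end{demo}

\section{Necks and families that admit no classification}\label{s4}

If a stable and an unstable manifold almost touch, the width of the gap between them can be changed
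without changing the conjugacy class. However, a conjugacy between a very narrow gap and a wider
one must move some points far. We use infinitely many such gaps to apply Statement \ref{hj}.

For an $\Omega$-stable diffeomorphism $g$, let $V^+_g$ be the union of the basins $W^s_\omega$ of
its sinks, and let $V^-_g$ be the union of the basins $W^u_\alpha$ of its sources.

\subsection{Outer tangencies}

The next statement is the Hadamard--Perron theorem \cite[Section 6.2]{KaHa} for orbits that
eventually stay near a hyperbolic set. One chooses first $\rho$, and then $\varepsilon$ and
$\mathcal W$. Its item 1 holds because a wandering point of an $\Omega$-stable diffeomorphism is
not chain recurrent.

\begin{stat}[Local invariant manifolds]\label{hp}
Let $\Delta^u,\Delta^s$ be compact hyperbolic sets of saddle type of an $\Omega$-stable
diffeomorphism $g_0$. They have neighbourhoods $O^u,O^s$ with the following property. Given a
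wandering point $a_0$ and an integer $m\ge1$, there are numbers $0<\varepsilon<\rho$, a disc $D$
containing the closed ball $\mathbb B$ of radius $3\varepsilon$ about $a_0$, and a neighbourhood
$\mathcal W$ of $g_0$ consisting of $\Omega$-stable diffeomorphisms, such that:

1) $g^j(D)\cap D=\emptyset$ for all $g\in\mathcal W$ and $j\ne0$;

2) let $g\in\mathcal W$ and let $a$ be {\em regular} for $g$, which means that
$d(a,a_0)<\varepsilon$ and that $g^{-j}(a)\in O^u$ and $g^j(a)\in O^s$ for all $j\ge m$. Then
there are compact arcs $U_f,S_f$, with ends outside $\mathbb B$ and depending continuously on
$f\in\mathcal W$ in the $C^1$ topology, such that for $w\in\mathbb B$
$$w\in U_f\iff\sup_{j\ge0}d(f^{-j}(w),g^{-j}(a))\le\rho\iff
\sup_{j\ge0}d(f^{-j}(w),g^{-j}(a))\le2\rho .$$
The same holds for $S_f$ and forward iterates. The arc $U_f$ is disjoint from $V^-_f$, and $S_f$
is disjoint from $V^+_f$.
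\end{stat}

We fix these data for the rest of the section, and we give $\mathcal W$ the $C^r$ topology. If
$\xi$ is supported in $D$, then a point $z\in D$ has the same backward orbit under $g\xi$ as under
$g$. Its forward orbit under $g\xi$ continues as the $g$-orbit of $\xi(z)$.

\begin{defi}[Outer tangency]
A regular point $a$ of $g$ is a point of {\em outer tangency} if:

1) in some smooth coordinates $(t,v)$ centred at $a$, the arcs $U_g$ and $S_g$ are graphs $v=u(t)$
and $v=s(t)$, with $u(t)>s(t)$ for $t\ne0$;

2) near $a$, the points below $U_g$ lie in $V^-_g$ and the points above $S_g$ lie in $V^+_g$;

3) $U_g$ and $S_g$ are transverse at all their other common points in $\mathbb B$.
\end{defi}

\subsection{Necks}

A {\em $\pm$-move} for $g$ is a homeomorphism $\zeta$ which is supported in a compact subset of
$D\cap V^\pm_g$ and preserves each of the basins that make up $V^\pm_g$. Its size is
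$$\|\zeta\|=\sup_{j\ge0}\ \sup_z\ d\bigl(g^{\pm j}\zeta(z),g^{\pm j}(z)\bigr).$$
The inner supremum tends to zero as $j\to\infty$. For moves of the same sign,
$\|\zeta^{-1}\|=\|\zeta\|$ and $\|\zeta_1\zeta_2\|\le\|\zeta_1\|+\|\zeta_2\|$.

\begin{defi}[Neck]
A {\em neck of order $n$} for $g$ is a closed disc $B\subset D$ together with smooth
diffeomorphisms $\xi^0=\id,\xi^1,\dots,\xi^l$, supported in its interior, such that:

(N1) $B\subset V^-_g\cup(\xi^i)^{-1}(V^+_g)$ for each $i$;

(N2) for each $i<l$ we have $\xi^{i+1}=\zeta^+\xi^i\zeta^-$, where $\zeta^\pm$ are $\pm$-moves
supported in $B$ and of size less than $2^{-n}$.
\end{defi}

Compact subsets of the basins of sinks and sources persist under perturbation. So a neck for $g$
is a neck for all nearby diffeomorphisms.

Suppose that $B_1,B_2,\dots$ are disjoint necks, where $B_n$ has order $n$ and carries the maps
$\xi_n^0,\dots,\xi_n^{l_n}$. For a finite or infinite word $b$ with $0\le b_n\le l_n$, write
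$\xi_b=\prod_n\xi_n^{b_n}$. The factors commute, since their supports are disjoint.

\begin{lemm}\label{l1}
Let $b,b'$ be infinite words such that $\xi_b$ and $\xi_{b'}$ are diffeomorphisms. If
$2^{-n}|b_n-b'_n|\to0$, then $g\xi_b\sim g\xi_{b'}$.
\end{lemm}

\begin{demo}
Composing the moves in (N2), we get $\xi_n^{b'_n}=\zeta_n^+\xi_n^{b_n}\zeta_n^-$ with
$\|\zeta_n^\pm\|\le2^{-n}|b_n-b'_n|$. These sizes tend to zero. So
$\zeta^\pm=\prod_n\zeta_n^\pm$ are homeomorphisms, $\xi_{b'}=\zeta^+\xi_b\zeta^-$, and
$$\sup_z d\bigl(g^{\pm j}\zeta^\pm(z),g^{\pm j}(z)\bigr)\to0\qquad\text{as }j\to\infty .$$
Let $h^-$ equal $g^{-j}\zeta^-g^j$ on $g^{-j}(D)$ for each $j\ge0$, and the identity elsewhere.
Its pieces have disjoint supports and displacements tending to zero, so $h^-$ is a homeomorphism.
By its definition, $h^-\circ(g\xi_b\zeta^-)=(g\xi_b)\circ h^-$.

In the same way, let $h^+$ equal $g^j\zeta^+g^{-j}$ on $g^j(D)$ for each $j\ge1$, and the identity
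elsewhere. It conjugates $g\xi_b\zeta^-$ to $g\zeta^+\xi_b\zeta^-=g\xi_{b'}$.
\end{demo}

We call two maps {\em $\varepsilon$-conjugate} if they are conjugate by a homeomorphism $h$ with
$\sup_zd(h(z),z)\le\varepsilon$.

\begin{lemm}\label{l2}
Let $g\in\mathcal W$ have disjoint necks $B_1,\dots,B_{n-1}$, with all the maps $g\xi_b$ in
$\mathcal W$. Let $a$ be a point of outer tangency of $g$. Then there are an arbitrarily small
disc $B_n$ around $a$, disjoint from the previous ones, and a diffeomorphism $g'$, arbitrarily
$C^r$-close to $g$ and equal to $g$ outside $B_n$, with the following properties.

1) $B_n$ is a neck of order $n$ for $g'$, and its maps $\xi_n^i$ are arbitrarily $C^r$-close to
the identity.

2) Let $b,b'$ be words of length $n$ with $b_n=l_n$ and $b'_n=0$. Then no diffeomorphism close
enough to $g'\xi_b$ is $\varepsilon$-conjugate to a diffeomorphism close enough to $g'\xi_{b'}$.
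\end{lemm}

\begin{demo}
The point $a$ is not in $V^-_g\cup V^+_g$, so by (N1) it lies in none of the previous necks. Take
a small disc $B_n$ around $a$, within distance $\varepsilon$ of $a_0$. Let $\varphi^\delta$ be the
flow of a field $\beta\,\partial/\partial v$, where $\beta\ge0$ is smooth and supported in the
interior of $B_n$, and $\beta(a)>0$. For $\delta>0$, a point $z\in B_n$ either lies below $U_g$,
or else $\varphi^\delta(z)$ lies above $S_g$. Thus
\begin{equation}\label{eB}
B_n\subset V^-_g\cup\varphi^{-\delta}(V^+_g)\qquad\text{for all }\delta>0 .
\end{equation}
Fix a small $\delta_1>0$ and put $g'=g\varphi^{\delta_1}$.

{\bf Step 1.} We claim that there are neighbourhoods $\mathcal N$ of the finite set $\{g\xi_b\}$
and $\mathcal N'$ of the finite set $\{g'\xi_b\}$, where $b$ has length $n-1$, with the following
property. No $f\in\mathcal N$ with $B_n\subset V^-_f\cup V^+_f$ is $\varepsilon$-conjugate to a
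member of $\mathcal N'$.

Suppose not. Then there are sequences $f_k\to f=g\xi_b$ and $f'_k\to f'=g'\xi_{b'}$, with
$B_n\subset V^-_{f_k}\cup V^+_{f_k}$, and $\varepsilon$-conjugacies $h_k$ from $f_k$ to $f'_k$. By
(N1) and (\ref{eB}), the arcs $U_{f'}$ and $S_{f'}$ do not meet in $B_1\cup\dots\cup B_n$. In the
rest of $\mathbb B$ they coincide with $U_g$ and $S_g$. So they are transverse at all their common
points in $\mathbb B$.

Inside $B_n$ the arcs $U_f,S_f$ coincide with $U_g,S_g$. Choose a compact arc
$I\subset S_f\cap\mathrm{int}\,B_n$ with $a$ in its interior, so that $I\cap U_f=\{a\}$. Let
$I_k\subset S_{f_k}$ be arcs converging to $I$. They are disjoint from $U_{f_k}$, because
$B_n\subset V^-_{f_k}\cup V^+_{f_k}$.

The $f'_k$-orbit of $h_k(w)$ stays within $\varepsilon<\rho$ of the $f_k$-orbit of $w$. By
Statement \ref{hp}, it follows that $h_k(I_k)$ is a subarc of $S_{f'_k}$ disjoint from $U_{f'_k}$.
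The same statement applies in the limit: if $w_k\in I_k$, $w_k\to w$ and $h_k(w_k)\to w'$, then
$w\in U_f$ if and only if $w'\in U_{f'}$.

Choose points $w_k\in I_k$ tending to $a$. After passing to a subsequence, $h_k(w_k)$ tends to a
point $a'\in U_{f'}\cap S_{f'}$. We may also assume that the two ends of $h_k(I_k)$ tend to points
of $S_{f'}\setminus U_{f'}$. So the arcs $h_k(I_k)$ converge to a subarc of $S_{f'}$ which has
$a'$ in its interior. This subarc crosses $U_{f'}$ transversally at $a'$. Hence $h_k(I_k)$ meets
$U_{f'_k}$ for large $k$, a contradiction.

{\bf Step 2.} Choose $\delta_*\in(0,\delta_1)$ so small that all the maps
$g\xi_b\varphi^{\delta_*}$ lie in $\mathcal N$. Fix $\delta\in[\delta_*,\delta_1]$. By (\ref{eB})
there is a smooth function $\chi$, supported in $V^-_g$, which equals $1$ near the compact set
$B_n\setminus\varphi^{-\delta}(V^+_g)$. Let $\zeta^-_\tau$ be the time-$\tau$ map of the field
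$\chi\beta\,\partial/\partial v$. For small $|\tau|$, the map $\varphi^\tau(\zeta_\tau^-)^{-1}$ is
supported in a fixed compact subset of $B_n\cap\varphi^{-\delta}(V^+_g)$. Put
$$\zeta^+_\tau=\varphi^{\delta-\delta_1}\,\varphi^\tau(\zeta^-_\tau)^{-1}\,
\varphi^{\delta_1-\delta}.$$
Then
$$\varphi^{\delta+\tau-\delta_1}=\zeta^+_\tau\,\varphi^{\delta-\delta_1}\,\zeta^-_\tau .$$
The maps $\zeta_\tau^\pm$ are supported in fixed compact subsets of $V^\pm_{g'}$, and they tend to
the identity as $\tau\to0$. The iterates of $(g')^{\pm1}$ are equicontinuous on these compact
sets. So for small $|\tau|$ the maps $\zeta^\pm_\tau$ are moves for $g'$ of size less than
$2^{-n}$.

The relation in (N2) is symmetric, and $[\delta_*,\delta_1]$ is connected. Hence there is a finite
sequence $\delta^0=\delta_1,\delta^1,\dots,\delta^{l_n}=\delta_*$ in this interval such that the
maps $\xi_n^i=\varphi^{\delta^i-\delta_1}$ satisfy (N2) for $g'$. They satisfy (N1) by (\ref{eB}).
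This proves item 1. Item 2 follows from Step 1, since the condition
$B_n\subset V^-_f\cup V^+_f$ is open in $f$ and holds for $f=g\xi_b\varphi^{\delta_*}$.
\end{demo}

\subsection{Passing to the limit}\label{ind}

Consider an inductive construction of diffeomorphisms $g_n\in\mathcal W$ of the following kind. At
stage $n$ we find an outer tangency for $g_{n-1}$ or for a small perturbation of it. We apply
Lemma \ref{l2}. We may then perturb the result once more, and we call it $g_n$.

Each stage imposes finitely many open conditions: the necks already built must remain necks, and
each map $g_n\xi_b$ must remain in the neighbourhoods given by item 2 of Lemma \ref{l2}. We may
also require $g_n\xi_b$ to remain in any other open set containing it. Take all changes at each
stage small enough in comparison with the earlier stages. Then $g_n$ converges in $C^r$ to some
$g$, and the maps $g_n\xi_{b_1\dots b_n}$ converge to diffeomorphisms $f_b=g\xi_b\in\mathcal W$,
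uniformly in the infinite word $b$. The map $b\mapsto f_b$ is continuous, and all the open
conditions hold in the limit. In particular each $B_n$ is a neck for $g$, and
\begin{equation}\label{eS}
\text{if $b_n=l_n$ and $b'_n=0$ for some $n$, then $f_b$ and $f_{b'}$ are not
$\varepsilon$-conjugate.}
\end{equation}

\begin{lemm}\label{l3}
The set $\{f_b\}$ is not classifiable by countable structures.
\end{lemm}

\begin{demo}
For $x\in\mathbb R^{\mathbb N}$ define $b_n(x)=\min\{l_n,\lfloor2^n|x_n|\rfloor\}$. The map
$x\mapsto f_{b(x)}$ is Borel. We have $2^{-n}|b_n(x)-b_n(x')|\le|x_n-x'_n|+2^{-n}$. So by Lemma
\ref{l1}, $x-x'\in c_0$ implies $f_{b(x)}\sim f_{b(x')}$. By Statement \ref{hj}, it suffices to
show that for each $f$ the set $\{x:f_{b(x)}\sim f\}$ is meagre.

Cover the homeomorphism group of $M^2$ by countably many sets $\mathcal H_k$ of diameter at most
$\varepsilon$ in the uniform metric. Let $E_k$ be the set of $x$ such that some
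$h\in\mathcal H_k$ conjugates $f$ to $f_{b(x)}$. If $x,x'\in E_k$, with conjugacies $h,h'$, then
$h'h^{-1}$ is an $\varepsilon$-conjugacy between $f_{b(x)}$ and $f_{b(x')}$.

Suppose that $E_k$ is dense in a basic open set, and let $n$ be a coordinate which this open set
does not restrict. Then $E_k$ contains a point $x$ with $b_n(x)=l_n$ and a point $x'$ with
$b_n(x')=0$. This contradicts (\ref{eS}). So every $E_k$ is nowhere dense.
\end{demo}

\section{Proofs of the theorems on countable structures}

{\bf Proof of Theorem \ref{th2}}

\medskip
\begin{demo}
Take $g_0$ and $a_0$ from Section \ref{mB}. Let $\Delta^u$ consist of $\sigma_1$, $\sigma_2$ and
the orbits in (B1). Let $\Delta^s$ consist of $\sigma_3$, $\sigma_4$ and the orbits in (B3). These
are compact hyperbolic sets. Apply Statement \ref{hp} with $m$ large, taking $D$ inside the
neighbourhood of $a_0$ described in Section \ref{mB}.

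For all large $n$ the point $a_n$ is regular. In $\mathbb B$, its arcs $U_{g_0}$ and $S_{g_0}$ are
the line $y_2=e^{-2n}$ and the parabola $y_2=e^{-2n}-(x_2-1)^2$, which meet only at $a_n$. Near
$a_n$, every point off this line lies in $V^-_{g_0}$, and every point off this parabola lies in
$V^+_{g_0}$. So $a_n$ is a point of outer tangency. The finitely many remaining tangencies $a_n$
are removed by small pushes as in (\ref{eB}).

Run the construction of Section \ref{ind}, using the regular points $a_n$ one after another and
making no other perturbations. Choose each disc so small that it meets no line or parabola other
than the two through its centre. Then the discs accumulate only at $a_0$, and they miss
$W^u_{\sigma_2}\cup W^s_{\sigma_3}$.

By (N1), the map $f_b$ has no heteroclinic points in these discs. Its other heteroclinic orbits,
and the invariant manifolds along them, are unchanged. So the only non-transverse orbit of $f_b$
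is the quadratic tangency at $a_0$. Now apply Lemma \ref{l3}.
\end{demo}

{\bf Proof of Theorem \ref{th3}}

\medskip
\begin{demo}
In $\mathcal S^r$ the conjugacy classes are open, so there are countably many of them, and
$\mathcal S^r$ is classifiable. This gives one implication.

For the other, it suffices to show that a set $\mathcal C$ with the Baire property is not
classifiable when $\mathcal C\setminus\mathcal S^r$ is not meagre. The boundary of $\mathcal S^r$
is nowhere dense. So there are a non-empty open set
$\mathcal W_0\subset\mathcal Z^r\setminus\mathcal S^r$ and dense open subsets
$\mathcal O_n\subset\mathcal W_0$ with $\bigcap_n\mathcal O_n\subset\mathcal C$. We will shrink
$\mathcal W_0$ several times, and we identify each basic set with its continuations. Every basic
set is a periodic sink, a periodic source, or a totally disconnected set of saddle type.

{\bf Step 1. A persistent tangency.} Each $g\in\mathcal W_0$ has a tangency between the invariant
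manifolds of two different saddle basic sets. Having a tangency between given compact parts of
these laminations is a closed condition. By Baire's theorem we may therefore assume that there are
$\Lambda_1\ne\Lambda_2$ and $m_0$ such that, for every $g\in\mathcal W_0$, the laminations
$g^{m_0}(W^u_{loc}(\Lambda_1))$ and $g^{-m_0}(W^s_{loc}(\Lambda_2))$ have a point of tangency.

Next choose a map in $\mathcal W_0$ with the largest number of ordered pairs of saddle basic sets
joined by a transverse heteroclinic orbit, and pass to a small neighbourhood of it. Any
heteroclinic intersection can be made transverse by a small perturbation. So in this neighbourhood
two saddle basic sets joined by some orbit are always joined by a transverse one. This relation is
transitive by the inclination lemma, and it has no cycles.

Hence there is a saddle basic set $\Lambda'_1$ such that $W^s_{\Lambda'_1}$ meets the unstable set
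of no other saddle basic set, and either $\Lambda'_1=\Lambda_1$ or a transverse orbit goes from
$\Lambda'_1$ to $\Lambda_1$. Fix $g_0\in\mathcal W_0$, and let $\Delta^u$ be the union of
$\Lambda'_1$, $\Lambda_1$ and this orbit, if there is one. It is a compact hyperbolic set. Define
$\Lambda'_2$ and $\Delta^s$ symmetrically, starting from $\Lambda_2$.

Take $O^u,O^s$ from Statement \ref{hp}. Choose $m$ so that, for all $g$ near $g_0$, the backward
and forward orbits of the tangency points above lie well inside $O^u$ and $O^s$ from time $m$ on.
The set of these tangency points of $g_0$ is compact. Cover it by finitely many open balls of
radius $\varepsilon/2$ about points $a_0$, where $\varepsilon=\varepsilon(a_0)$ is given by
Statement \ref{hp}. Every $g$ near $g_0$ has such a tangency in the closure of one of these balls,
and for each ball this is a closed condition. So one of the conditions holds on a non-empty open
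set. We obtain data as in Statement \ref{hp}, with an open set $\mathcal W\subset\mathcal W_0$,
such that every $g\in\mathcal W$ has a tangency between $W^u_{\Lambda_1}$ and $W^s_{\Lambda_2}$ at
a regular point within $\varepsilon/2$ of $a_0$.

{\bf Step 2. Outer tangencies are dense in $\mathcal W$.} Take $g\in\mathcal W$ and such a
tangency, between arcs $U$ and $S$. Precomposing $g$ with a diffeomorphism supported in $D$ moves
the stable arcs and the set $V^+_g$ in $D$, and leaves the unstable arcs and the set $V^-_g$ in
$D$ unchanged. After a $C^r$-small perturbation of this kind, we may assume that $U$ and $S$ are
graphs $v=u(t)$ and $v=s(t)$ in smooth coordinates, and that $u-s$ has a strict local minimum
equal to zero. If necessary we reverse the direction of $v$.

By the inclination lemma and the transitivity of $\Lambda_1$, the arc $U$ is a $C^1$-limit of arcs
of $W^u_{\Lambda'_1}$ whose backward orbits lie in $O^u$ from time $m$ on.

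By the choice of $\Lambda'_1$, the union of $W^s_{\Lambda'_1}$ and the sources is a repeller. Its
basin is the open set $W^u_{\Lambda'_1}\cup V^-_g$. In this basin $W^u_{\Lambda'_1}$ is a
relatively closed lamination. Near each of its compact arcs it is the product of an interval and a
totally disconnected compact subset of a line. In such a subset the points isolated from below are
dense. So $U$ is also a limit of arcs $U'$, with the same control of backward orbits, such that a
thin strip below $U'$ lies in $V^-_g$. Symmetrically, $S$ is a limit of arcs
$S'\subset W^s_{\Lambda'_2}$ such that a thin strip above $S'$ lies in $V^+_g$.

Let $U'$ and $S'$ be close enough to $U$ and $S$. Then the difference of the functions defining
them has an interior local minimum near the original tangency, with value close to zero. A
$C^r$-small vertical shift supported in $D$, with a small quadratic term added, makes this minimum
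zero and strict. We obtain a regular point satisfying items 1 and 2 in the definition of an outer
tangency. Item 3 is achieved by Sard's theorem, using a small perturbation supported in $D$ away
from this point.

{\bf Step 3. The family.} Run the construction of Section \ref{ind} in $\mathcal W$, using Step 2
to find an outer tangency at each stage. At the end of stage $n$ there are finitely many words $b$
of length $n$, and each map $g\mapsto g\xi_b$ is a homeomorphism of $\Diff^r(M^2)$. So we can
choose $g_n$ such that all the maps $g_n\xi_b$ belong to $\mathcal O_n$, and we keep these open
conditions at the later stages. Then every $f_b$ lies in
$\bigcap_n\mathcal O_n\subset\mathcal C$. By Lemma \ref{l3}, the set $\mathcal C$ is not
classifiable by countable structures.
\end{demo}

\begin{thebibliography}{99}

\bibitem{BoLa} C. Bonatti, R. Langevin. {\em Diff\'eomorphismes de Smale des surfaces}.
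Ast\'erisque {\bf 250} (1998).

\bibitem{Bu} J. Buzzi, N. Chandgotia, M. Foreman, S. Gao, F. Garc\'ia-Ramos, A. Gorodetski,
F. Le Ma\^itre, F. Rodr\'iguez-Hertz, M. Sabok. {\em Open questions in descriptive set theory and
dynamical systems}. arXiv:2305.00248.

\bibitem{FoGo} M. Foreman, A. Gorodetski. {\em Anti-classification results for smooth dynamical
systems. Preliminary report}. arXiv:2206.09322.

\bibitem{FrSt} H. Friedman, L. Stanley. {\em A Borel reducibility theory for classes of countable
structures}. J. Symbolic Logic {\bf 54} (1989), 894--914.

\bibitem{Gao} S. Gao. {\em Invariant descriptive set theory}. CRC Press, 2009.

\bibitem{Gr97} V. Grines. {\em On the topological classification of structurally stable
diffeomorphisms of surfaces with one-dimensional attractors and repellers}. Sb. Math. {\bf 188}
(1997), 537--569.

\bibitem{GPS} V. Grines, O. Pochinka, S. van Strien. {\em On 2-diffeomorphisms with
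one-dimensional basic sets and a finite number of moduli}. Mosc. Math. J. {\bf 16} (2016),
727--749; arXiv:1608.00439.

\bibitem{Hj} G. Hjorth. {\em Classification and orbit equivalence relations}. Math. Surveys and
Monographs {\bf 75}, Amer. Math. Soc., 2000.

\bibitem{KaHa} A. Katok, B. Hasselblatt. {\em Introduction to the modern theory of dynamical
systems}. Cambridge Univ. Press, 1995.

\bibitem{Ma88} R. Ma\~n\'e. {\em A proof of the $C^1$ stability conjecture}. Publ. Math. IH\'ES
{\bf 66} (1988), 161--210.

\bibitem{Me} W. de Melo. {\em Moduli of stability of two-dimensional diffeomorphisms}. Topology
{\bf 19} (1980), 9--21.

\bibitem{MeSt} W. de Melo, S. van Strien. {\em Diffeomorphisms on surfaces with a finite number of
moduli}. Ergodic Theory Dynam. Systems {\bf 7} (1987), 415--462.

\bibitem{MiPo} T. Mitryakova, O. Pochinka. {\em On necessary and sufficient conditions for the
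topological conjugacy of surface diffeomorphisms with a finite number of orbits of heteroclinic
tangency}. Proc. Steklov Inst. Math. {\bf 270} (2010), 194--215.

\bibitem{Ne} S. Newhouse. {\em Nondensity of Axiom A(a) on $S^2$}. Proc. Sympos. Pure Math.
{\bf 14} (1970), 191--202.

\bibitem{Pa78} J. Palis. {\em A differentiable invariant of topological conjugacies and moduli of
stability}. Ast\'erisque {\bf 51} (1978), 335--346.

\bibitem{Pa88} J. Palis. {\em On the $C^1$ $\Omega$-stability conjecture}. Publ. Math. IH\'ES
{\bf 66} (1988), 211--215.

\bibitem{PaTa} J. Palis, F. Takens. {\em Hyperbolicity and sensitive chaotic dynamics at
homoclinic bifurcations}. Cambridge Univ. Press, 1993.

\bibitem{Pe} B. Peng. {\em Anti-classification results for conjugacy of diffeomorphisms on
manifolds}. arXiv:2505.09491.

\bibitem{Ro76} C. Robinson. {\em Structural stability of $C^1$ diffeomorphisms}. J. Differential
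Equations {\bf 22} (1976), 28--73.

\bibitem{RoWi} C. Robinson, R. Williams. {\em Finite stability is not generic}. Dynamical systems
(edited by M. Peixoto), Academic Press, 1973, 451--462.

\bibitem{Sm70} S. Smale. {\em The $\Omega$-stability theorem}. Proc. Sympos. Pure Math. {\bf 14}
(1970), 289--297.

\end{thebibliography}
\end{document}
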